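\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\bA}{\mathbb A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Positive minors and the large-amplitude limit for parallel\\
shock layers in isentropic magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Revisiting work of Barker, Humpherys, and Zumbrun, we give a short,
self-contained proof of their theorem that the transverse stability of strong
parallel isentropic magnetohydrodynamic shock layers is governed by a limiting
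Evans function. The difficulty lies at low frequency, where the original proof
combines winding numbers on a Riemann surface, a stability index, a
transversality estimate, and a homotopy to infinite magnetic field. We replace
these by one observation: in suitable coordinates the eigenvalue system is
tridiagonal with nonnegative entries, so its $2\times2$ minors stay positive.
Near the origin the Evans function is then, to leading order and up to a
nonzero factor, a sum of three terms in the right half-plane. The argument
removes a sign condition from the theorem and covers the threshold between
overcompressive and slow shocks. It also excludes nonnegative real zeros for
shocks of every amplitude.
\end{abstract}

\section{Introduction}

In this paper, we return to the study by Barker, Humpherys, and Zumbrun
\cite{BHZ} of parallel shock layers in isentropic magnetohydrodynamics (MHD).
Their case for one-dimensional stability has two parts: numerical winding
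numbers on a bounded range of parameters, and theorems for the limits that
computation cannot reach. The principal theorem concerns infinite amplitude. It
says that the Evans function converges, and that the limit decides the
stability of all sufficiently strong shocks, although convergence fails at the
origin. Our purpose is to prove this theorem more simply, in a somewhat
stronger form. We use no result of \cite{BHZ} beyond its formulation of the
problem.

\subsection{Equations and shock profiles}

Planar isentropic MHD is described in Lagrangian coordinates by
\[
\begin{aligned}
v_t-u_{1x}&=0,&
u_{1t}+\big(p(v)+|\tilde B|^2/2\mu_0\big)_x&=\big((2\mu+\eta)u_{1x}/v\big)_x,\\
\tilde u_t-(B_1^*\tilde B/\mu_0)_x&=(\mu\tilde u_x/v)_x,&
(v\tilde B)_t-(B_1^*\tilde u)_x&=\big(\tilde B_x/\sigma\mu_0v\big)_x.
\end{aligned}
\]
Here $v$ is specific volume, $(u_1,\tilde u)$ is velocity, $(B_1^*,\tilde B)$
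is the magnetic field, with $B_1^*\ge0$ constant, and $p=av^{-\gamma}$,
$\gamma\ge1$. The constants $\mu$, $2\mu+\eta$, $\mu_0$, $\sigma$ are positive.
A shock layer is \emph{parallel} if $\tilde u=\tilde B=0$ along it. After the
rescaling of \cite[\S1.3]{BHZ}, we have $\mu=1$, and the profile $\hat v(x)$
decreases from $v_-=1$ to $v_+\in(0,1)$ according to
\begin{equation}\label{prof}
(2+\eta)\hat v'=\hat v\big(\hat v-1+a(\hat v^{-\gamma}-1)\big),
\qquad a=\frac{1-v_+}{v_+^{-\gamma}-1}.
\end{equation}
The large-amplitude limit is $v_+\to0$. For $v_+\le\frac1{12}$ we fix the
translate by $\hat v(0)=v_++\frac1{12}$. To $v_+=0$ we assign the solution of
$(2+\eta)\hat v_0'=\hat v_0(\hat v_0-1)$, $\hat v_0(0)=\frac1{12}$.

\begin{lemma}[cf.\ \cite{BHRZ}]\label{proflem}
There are $C,\beta>0$ such that $|\hat v-v_\pm|\le Ce^{-\beta|x|}$ for
$x\gtrless0$. They may be taken uniform for $0\le v_+\le\frac1{12}$, and
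$\hat v\to\hat v_0$ uniformly as $v_+\to0$.
\end{lemma}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

\subsection{The reduced eigenvalue equations}

The linearized equations split into those of gas dynamics and two copies of a
transverse system. In integrated variables, the transverse eigenvalue problem is
\begin{equation}\label{eval}
\lambda w+w'-\frac{B_1^*\alpha'}{\mu_0\hat v}=\frac{w''}{\hat v},
\qquad
\lambda\alpha+\alpha'-B_1^*w'
=\frac1{\sigma\mu_0\hat v}\Big(\frac{\alpha'}{\hat v}\Big)'.
\end{equation}
Set
\[
\kappa:=\sigma\mu_0,\qquad h:=\sqrt\sigma\,B_1^*,\qquad
\HH:=\{\Re\lambda\ge0\},\qquad \HH^*:=\HH\setminus\{0\}.
\]
The shock is of fast Lax type for $h^2<\kappa v_+$, overcompressive for
$\kappa v_+<h^2<\kappa$, and of slow Lax type for $h^2>\kappa$, that is, for
$B_1^*>\sqrt{\mu_0}$.

Let $D$ be the Evans function of \eqref{eval} and $D^0$ the limiting Evans
function built on $\hat v_0$. Both are defined on $\HH^*$ in Section
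\ref{constr}, exactly as in \cite{BHZ} up to constant factors. With
\[
\varrho(v,\lambda):=\left(
\frac{(1-h/\sqrt{\kappa v})^2+2\lambda\,(v^{-1}+\kappa^{-1}v^{-2})}
     {(1-h/\sqrt{\kappa v})^2+2\,(v^{-1}+\kappa^{-1}v^{-2})}\right)^{1/4},
\]
the renormalized functions of \cite{BHZ} are
\begin{equation}\label{renorm}
\begin{aligned}
\hat D&:=\varrho(1,\lambda)D,&\qquad
\check D&:=\Big(\frac{v_++4\lambda}{v_++4}\Big)^{1/4}\varrho(v_+,\lambda)\hat D,\\
\hat D^0&:=\varrho(1,\lambda)D^0,&
\check D^0&:=\lambda^{1/2}\hat D^0.
\end{aligned}
\end{equation}
We call the shock \emph{reduced Evans stable} if $D$ has no zero in $\HH^*$ and
is bounded away from zero as $\lambda\to0$. When $h^2\ne\kappa v_\pm$, the
function $D$ extends continuously to the origin, and this is the usual
requirement that $D$, or equivalently $\check D$, not vanish on $\HH$.

\subsection{Analytical stability results}

\noindent\textbf{The large-amplitude limit.}

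\begin{theorem}\label{main}
Fix $\gamma$ and $\eta$, and let $(B_1^*,\sigma,\mu_0)$ range over a compact
subset $P$ of $[0,\infty)\times(0,\infty)^2$.
\begin{enumerate}
\item[(i)] As $v_+\to0$, the functions $D,\hat D,\check D$ converge to
$D^0,\hat D^0,\check D^0$, uniformly on compact subsets of $\HH^*$ and
uniformly on $P$.
\item[(ii)] $\check D^0$ extends continuously to $\HH$, and $\check D^0(0)\ne0$
exactly when $B_1^*<\sqrt{\mu_0}$. If $B_1^*\ge\sqrt{\mu_0}$, then $\hat D^0$
extends continuously to $\HH$, and $\hat D^0(0)\ne0$.
\item[(iii)] There is $\delta=\delta(P)>0$ such that, for each
$0<v_+\le\delta$, $D$ is bounded away from zero on
$\HH^*\cap\{|\lambda|\le\delta\}$.
\item[(iv)] If $D^0$ has no zero in $\HH^*$ for parameters in $P$, then all of
these shocks are reduced Evans stable for $v_+$ sufficiently small. If $D^0$ has
a zero with $\Re\lambda>0$, then so does $D$ for all sufficiently small $v_+$.
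\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{mainpf}.
\end{proof}

\begin{remark}\rm
Since $D^0$, $\check D^0$, $\hat D^0$ have the same zeros in $\HH^*$, part (iv)
contains the necessary and the sufficient conditions of the large-amplitude
theorem in \cite[\S1.7]{BHZ}. There, sufficiency also requires nonvanishing at
the origin and, for slow shocks, a sign condition, and the case
$B_1^*=\sqrt{\mu_0}$ is not included. The continuity assertion of that theorem
must be read as in (ii), because $\check D^0(0)\ne0$ makes $\hat D^0$ unbounded
when $B_1^*<\sqrt{\mu_0}$.
\end{remark}

\noindent\textbf{Real frequencies.}
The same method gives a result with no restriction on amplitude.

\begin{theorem}\label{real}
For all $0<v_+<1$, $B_1^*\ge0$, and $\sigma,\mu_0>0$, we have $D(\lambda)\ne0$
for $\lambda>0$, and $\liminf_{\lambda\downarrow0}|D(\lambda)|>0$.
\end{theorem}

\begin{proof}
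See Section \ref{realpf}.
\end{proof}

Thus $D(0)\ne0$ for every noncharacteristic parallel shock. This condition
encodes transversality and low-frequency stability in the transverse modes. For
slow and overcompressive shocks, it is proved in \cite{BHZ} for generic
parameters and in special regimes, and otherwise checked numerically.

\subsection{Discussion and open problems}

The proof in \cite[\S3]{BHZ} continues $D$ to a slit Riemann surface and counts
its zeros near the origin. For slow shocks, the count leaves room for one zero.
That zero is excluded by the stability index, a transversality estimate, and a
separate singular perturbation theorem for $B_1^*\to\infty$. We stay in the
half-plane $\HH$, and obtain (iii) by taking the real part of a single
expansion, \eqref{three} below.

Several of our tools are borrowed. Evans functions were defined through minors
by Alexander, Gardner, and Jones \cite{AGJ}, and the integral equations of
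Section \ref{constr} are those of the gap lemma \cite{GZ,KS}. That tridiagonal
systems with nonnegative off-diagonal entries preserve positivity of minors is
due to Schwarz \cite{Sch}; see also \cite{MS}. Lemma \ref{kato} applies a
familiar property of complex symmetric matrices to extend a scalar calculation
in \cite[App.~C]{BHZ}. Lemma \ref{hf} uses the multipliers of
\cite[App.~B]{BHZ}. The new step is to find Schwarz's structure in \eqref{eval}
and use it at small complex frequencies.

We do not prove that $D^0$ is nonzero at all nonreal points of $\HH$. That
conclusion, like stability at intermediate amplitudes, is numerical in
\cite{BHZ}, and remains so here. Nor do we revisit the other parameter limits
treated there. The gas-dynamical factor is handled in \cite{BHRZ,HLZ}, and
Freist\"uhler and Trakhinin \cite{FT} proved spectral stability of parallel
shocks in certain regimes by energy estimates. The preprint \cite{SR} states a
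stability theorem for arbitrary amplitude, based on testing the second equation
of \eqref{eval} against $\alpha$. This produces the indefinite term
$\kappa^{-1}\Re\int\hat v^{-1}(\hat v^{-1})'\alpha'\bar\alpha$, which we do not
find in the basic energy identity of \cite{SR}, so we do not rely on that
result. For the full ideal-gas equations, Humpherys \cite{Hu} has recently
proved nonvanishing of the limiting Evans function for a range of parameters.
It would be very interesting to do the same for $D^0$.

\section{The Evans function and its minors}

\subsection{The tridiagonal system}

In the coordinates
$Y=(w,\,w',\,-\sqrt\sigma\alpha'/\kappa\hat v,\,-\sqrt\sigma\alpha)^T$,
equations \eqref{eval} become
\begin{equation}\label{sys}
Y'=A(\hat v,\lambda)Y,\qquad
A(v,\lambda)=\begin{pmatrix}
0&1&0&0\\ \lambda v&v&hv&0\\ 0&hv&\kappa v^2&\lambda v\\ 0&0&\kappa v&0
\end{pmatrix}.
\end{equation}
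These differ from the coordinates of \cite{BHZ} by a constant matrix. For two
solutions, the minors $z_{ij}=Y_i\tilde Y_j-Y_j\tilde Y_i$ of
$z=Y\wedge\tilde Y$ satisfy $z'=\bA(\hat v,\lambda)z$. Explicitly, with
$v=\hat v$ and $\tau(v):=\operatorname{tr}A=v+\kappa v^2$,
\begin{equation}\label{comp}
\begin{aligned}
z_{12}'&=vz_{12}+hvz_{13},&\quad
z_{13}'&=hvz_{12}+\kappa v^2z_{13}+\lambda vz_{14}+z_{23},\\
z_{14}'&=\kappa vz_{13}+z_{24},&
z_{24}'&=\lambda vz_{14}+\kappa vz_{23}+vz_{24}+hvz_{34},\\
z_{34}'&=hvz_{24}+\kappa v^2z_{34},&
z_{23}'&=\tau(v)z_{23}+\lambda v(z_{13}+z_{24}).
\end{aligned}
\end{equation}
\emph{For $\lambda\ge0$, every entry of $\bA$ is nonnegative and nondecreasing
in $v$.} We write $A_\pm$ and $\bA_\pm$ for the values at $v=v_\pm$.

\subsection{Limiting subspaces}

Fix $v>0$ and put $r=(vY_1,Y_4/\kappa)$, $q=(Y_2,Y_3)$. Then $A$ takes the form
\begin{equation}\label{block}
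(r,q)\mapsto v\,(q,\ \lambda Mr+Sq),\qquad
M=\begin{pmatrix}1/v&0\\0&\kappa\end{pmatrix},\quad
S=\begin{pmatrix}1&h\\h&\kappa v\end{pmatrix}.
\end{equation}
Write the eigenvalues of $A$ as $vk$. For $\lambda\ne0$ they are nonzero, and we
set $\theta:=\lambda/k$. An eigenvector has $q=kr$ and $(S+\theta M)r=kr$, so
\begin{equation}\label{disp}
(k-1-\theta/v)(k-\kappa v-\kappa\theta)=h^2 .
\end{equation}
Eliminating $\theta$ or $k$ gives the quartic equations
\begin{align}
(k^2-k-\lambda/v)(k^2-\kappa vk-\kappa\lambda)&=h^2k^2,\label{Pk}\\
(\theta^2+v\theta-v\lambda)(\kappa\theta^2+\kappa v\theta-\lambda)
&=h^2v\theta^2.\label{Pt}
\end{align}

\begin{lemma}\label{split}
For $\lambda\in\HH^*$, we have $\Re k\,\Re\theta>0$. Exactly two roots
$k_1,k_2$ have positive real part, and $K:=k_1+k_2$ satisfies
$\Re K>1+\kappa v$.
\end{lemma}

\begin{proof}
Pairing $(S+\theta M)r=kr$ with $\bar r$ shows that $\Im k$ is a positive
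multiple of $\Im\theta$. Hence
$\Re k\,\Re\theta=\Re\lambda+\Im k\,\Im\theta>0$. The number of roots on each
side of the imaginary axis is therefore constant on $\HH^*$. It is two, since
$k/\sqrt\lambda\to\pm v^{-1/2},\pm\kappa^{1/2}$ as $\lambda\to+\infty$.
Finally, the four roots sum to $1+\kappa v$.
\end{proof}

Thus $vK$ is a simple eigenvalue of $\bA$, with strictly largest real part. We
write $K_\pm$ for $K$ at $v=v_\pm$. We shall often use continuity of roots in
the following form.
\begin{quote}
$(*)$ Suppose that quartics converge to a quartic with no nonzero imaginary
root. Then their roots of positive real part converge to those of the limit,
and any surplus ones tend to $0$.
\end{quote}

\subsection{Kato bases}

Let $R^+=(R_1^+,R_2^+)$ be a basis of the stable subspace of $A_+$, and $R^-$ a
basis of the unstable subspace of $A_-$. As in \cite{BHZ}, we take them analytic
on $\HH^*$ and normalized by Kato's condition $\Pi\,\partial_\lambda R=0$, where
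$\Pi$ is the corresponding spectral projection \cite{Kato}. They are determined
by their values at $\lambda=1$, which affect $D$ only by a constant factor. We
take $R^-(1)$ continuous in $(h,\kappa)$, and fix $R^+(1)$ in Lemma \ref{plus}.

Kato's equation need not be solved. Introduce the bilinear form and Gram
determinant
\[
\cB(Y,\tilde Y):=r\cdot\tilde q+q\cdot\tilde r-r\cdot S\tilde r,\qquad
G(E):=\det\big(\cB(E_i,E_j)\big)_{i,j=1,2}.
\]

\begin{lemma}\label{kato}
Let $R=R^\pm$, let $E$ be any other basis of the same subspace, and write
$R_1\wedge R_2=\chi\,E_1\wedge E_2$. Then $\chi^2G(E)$ is nonzero and
independent of $\lambda$. In particular, $\chi$ is bounded away from zero as
long as $E_1\wedge E_2$ is bounded.
\end{lemma}

\begin{proof}
The form $\cB$ is symmetric, nondegenerate, and independent of $\lambda$. By
\eqref{block}, $\cB(AY,\tilde Y)=v(q\cdot\tilde q+\lambda r\cdot M\tilde r)$ is
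symmetric too. So the stable and unstable subspaces are $\cB$-orthogonal, and
$G(R)\ne0$. Since $\partial_\lambda R$ lies in the complementary subspace,
$G(R)$ is constant. Finally, $G(E)$ is a quadratic form in $E_1\wedge E_2$.
\end{proof}

\subsection{Construction of the Evans function}\label{constr}

Let $Y_1^\pm,Y_2^\pm$ be solutions of \eqref{sys} decaying at $\pm\infty$, whose
wedge product agrees there with $e^{A_\pm x}R_1^\pm\wedge e^{A_\pm x}R_2^\pm$ up
to an exponentially small relative error. Then
\[
D(\lambda):=\det(Y_1^+,Y_2^+,Y_1^-,Y_2^-)|_{x=0}.
\]
Its zeros in $\HH^*$ are the eigenvalues of \eqref{eval}. The function $D^0$ is
defined in the same way with $\hat v=\hat v_0$, except that $Y_j^+$ now
converges exponentially at $+\infty$ to $R_j^+$, where
\begin{equation}\label{R0}
R_1^+:=\lambda^{-1/4}(1,0,0,0)^T,\qquad
R_2^+:=\lambda^{-1/4}\big(0,0,-\sqrt{\lambda/\kappa},1\big)^T .
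\end{equation}

Given any bases $E^\pm$ of the spans of $R^\pm$, with factors $\chi_\pm$ as in
Lemma \ref{kato}, define
\[
z^-:=E_1^-\wedge E_2^-,\qquad
\ell\cdot(Y\wedge\tilde Y):=\det(E_1^+,E_2^+,Y,\tilde Y).
\]
Then $\bA_-z^-=K_-z^-$ and $\ell\bA_+=v_+K_+\ell$, where $v_+K_+$ is read as $0$
if $v_+=0$.

We use the bound $\|e^{Nt}\|\le C(1+t)^5$, $t\ge0$, for $6\times6$ matrices $N$
with spectrum in $\{\Re\le0\}$. By triangularization, $C$ depends only on a
bound for $\|N\|$. With Lemma \ref{proflem}, it shows that the Volterra equation
\[
\zeta(x)=z^-+\int_{-\infty}^xe^{(\bA_--K_-)(x-y)}
\big(\bA(\hat v(y),\lambda)-\bA_-\big)\zeta(y)\,dy
\]
is solvable by iteration. This gives a solution $z=e^{K_-x}\zeta$ of
\eqref{comp} with
\begin{equation}\label{zasym}
e^{-K_-x}z(x)=z^-+O(e^{\beta x/2}),\qquad x\le0,
\end{equation}
and $Y_1^-\wedge Y_2^-=\chi_-z$. The estimate is uniform for bounded data. By
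dominated convergence, $z(0)$ depends continuously on
$(\lambda,K_-,z^-,h,\kappa)$, including at $\lambda=0$, and converges as
$v_+\to0$. It is analytic in $\lambda$ when $K_-$ and $z^-$ are.

By Abel's formula, $D$ equals $\exp(-\int_0^x\tau(\hat v))$ times the same
determinant evaluated at $x$. Since $e^{-v_+K_+x}z$ grows subexponentially,
letting $x\to+\infty$ gives
\begin{equation}\label{Dform}
D=c_+\chi_+\chi_-\lim_{x\to+\infty}e^{-v_+K_+x}\,\ell\cdot z(x),\qquad
c_+:=e^{-\int_0^\infty(\tau(\hat v)-\tau(v_+))}.
\end{equation}

Now let $\lambda$ range over a complex disc, and let $v_+\ge0$ be small. Because
$\bA(0,\lambda)$ is nilpotent, the spectrum of $\bA_+$ is near $0$, and
$\|e^{\pm\bA_+x}\|\le Ce^{\beta x/4}$ for $x\ge0$. So $e^{-\bA_+x}z$ solves a
linear equation whose coefficients are $O(e^{-\beta x/2})$. Consequently
\[
z^\infty:=\lim_{x\to+\infty}e^{-\bA_+x}z(x)=\cT z(0)
\]
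exists. The matrix $\cT$ is bounded, analytic in $\lambda$, continuous in
$(h,\kappa)$, and uniformly convergent as $v_+\to0$. Using
$\ell e^{-\bA_+x}=e^{-v_+K_+x}\ell$, and \eqref{R0} for $v_+=0$, we obtain
\begin{equation}\label{Dsmall}
D=c_+\chi_+\chi_-\,\ell\cdot z^\infty,\qquad
D^0=c_+\lambda^{-1/2}\chi_-
\big(z_{23}^\infty+\sqrt{\lambda/\kappa}\,z_{24}^\infty\big)\big|_{v_+=0}.
\end{equation}

\section{The strong shock limit}

We estimate in turn $\ell$, $z^-$, and $z^\infty$. Throughout, $(h,\kappa)$
lies in a compact subset of $[0,\infty)\times(0,\infty)$.

\subsection{The subspace at $+\infty$}

Write $v=v_+$, and set
\[
\Omega:=\sqrt{|\lambda|+v},\qquad \omega:=\sqrt{\lambda+h^2v},\qquad
k_*:=\tfrac12+\sqrt{\tfrac14+\omega^2/v}.
\]
Both $\omega$ and $k_*$ lie in the sector $|\arg|\le\pi/4$. Also $|k_*|\ge1$,
and $|k_*|$ is comparable to $\Omega/\sqrt v$.

\begin{lemma}\label{plus}
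For small $v$ we may normalize $\ell_{23}=1$. Then, as $v\to0$, uniformly for
bounded $\lambda\in\HH^*$,
\[
\ell_{24}=\frac{\omega}{\sqrt\kappa}+o(\Omega),\qquad
\ell_{34}=\frac{h\,\omega}{\sqrt\kappa\,k_*}+o(\Omega),\qquad
\ell_{12},\ \ell_{13},\ \ell_{14}=o(\Omega).
\]
If $R^+(1)$ is chosen so that $\chi_+(1)=1$, then $\chi_+\to\lambda^{-1/2}$
uniformly on compact subsets of $\HH^*$.
\end{lemma}

\begin{proof}
It suffices to argue along sequences on which $h$, $\kappa$,
$t:=\sqrt v/\Omega$, and $b:=\omega^2/\Omega^2\in\HH$ converge. The limits of
$t$ and $b$ are not both zero. Substitute $k=\xi/t$ in \eqref{Pk} and
$\theta=\Omega\vartheta$ in \eqref{Pt}. Up to errors $O(\sqrt v)$ in the
coefficients, the equations become
\[
\xi^2(\xi^2-t\xi-b)=0,\qquad \vartheta^2(\kappa\vartheta^2-b)=0 .
\]
In the limit, neither has a nonzero imaginary root. The only root of the first
with positive real part is $tk_*$. The only possible such root of the second is
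$\sqrt{b/\kappa}$. By $(*)$ and Lemma \ref{split},
\begin{equation}\label{roots}
K=k_*(1+o(1)),\qquad \theta_1+\theta_2=\omega/\sqrt\kappa+o(\Omega),\qquad
\theta_1\theta_2=o(\Omega^2).
\end{equation}

The $\ell_{ij}$ are the minors of a $2\times4$ matrix $L$ whose kernel is the
stable subspace. We have $LA_+=v\Lambda L$, where $\Lambda$ has eigenvalues
$k_1,k_2$. Columns $1$ and $4$ of this identity read
$\Lambda(L_1,L_4)=\lambda(L_2,L_3)$, so $\ell_{14}=\theta_1\theta_2\ell_{23}$.
With this, components $14$, $23$, $12$, $34$ of $\ell\bA_+=vK\ell$ become
\begin{equation}\label{lin}
\begin{aligned}
\ell_{13}+\ell_{24}&=(\theta_1+\theta_2)\ell_{23},&\qquad
\ell_{13}+\kappa v\ell_{24}&=v(K-1-\kappa v)\ell_{23},\\
(K-1)\ell_{12}&=h\ell_{13},&
(K-\kappa v)\ell_{34}&=h\ell_{24}.
\end{aligned}
\end{equation}
For $\kappa v<1$, these determine $\ell$ from $\ell_{23}$, so we may take
$\ell_{23}=1$. Since $vK=O(\sqrt v\,\Omega)$, the estimates for
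$\ell_{13},\ell_{14},\ell_{24},\ell_{34}$ follow from \eqref{roots}.

If $h$ has a positive limit, then $k_*(k_*-1)=\omega^2/v$ keeps $k_*$, and hence
$K$, away from $1$. Then $\ell_{12}=O(\ell_{13})$. If $h\to0$, we use
$|K-1|\ge\max\{\kappa v,|K-1-\kappa v|\}$, from Lemma \ref{split}, to get
$|\ell_{12}|\le h(v+|\ell_{24}|)=o(\Omega)$.

Finally, $\ell$ corresponds to the basis $E_1^+=(1,-\ell_{13},\ell_{12},0)^T$,
$E_2^+=(0,\ell_{34},-\ell_{24},1)^T$, for which
\[
G(E^+)=\frac v\kappa(2\ell_{13}+v)(2\ell_{24}+v)
-\Big(v\ell_{34}+\frac{\ell_{12}-hv}{\kappa}\Big)^2 .
\]
On compact subsets of $\HH^*$, \eqref{roots} and \eqref{lin} give
$K\sim\sqrt{\lambda/v}$, $\ell_{13}\sim\sqrt{\lambda v}$, and $\ell_{12}=O(v)$.
Thus $G(E^+)\sim4\lambda(v/\kappa)^{3/2}$, and Lemma \ref{kato} yields
$\chi_+\to\lambda^{-1/2}$.
\end{proof}

\subsection{The subspace at $-\infty$}

Here $v=1$, and nothing depends on $v_+$.

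\begin{lemma}\label{minus}
Near $\lambda=0$ and any given $(h,\kappa)$, we can choose $z^-$ so that $z^-$
and $K_-$ are continuous in $(\lambda,h,\kappa)$ up to $\lambda=0$, and the
following hold.
\begin{enumerate}
\item[(a)] At $\lambda=0$, we have $z_{23}^->0$ if $h^2<\kappa$, and
$z_{23}^-=0$ otherwise. If $h>0$, the other five entries are positive.
\item[(b)] If $h>0$, then $z_{23}^-=mk_2$, where $m$ is continuous and is
positive at $\lambda=0$. As $\lambda\to0$, $k_2=O(\lambda)$ if $h^2>\kappa$, and
$k_2\sim\sqrt{2\kappa\lambda/(1+\kappa)}$ if $h^2=\kappa$.
\item[(c)] $\varrho(1,\lambda)\chi_-$ has a finite nonzero limit as
$\lambda\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h=0$, then $k_1,k_2\to1,\kappa$ stay separated from the other roots, so the
spectral projection is regular at $\lambda=0$. At that point we may take
$z^-=(1,1,0,0)^T\wedge(0,0,1,1)^T$, and the claims follow.

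Let $h>0$. The eigenvalues of $S$ satisfy $s_2<1<s_1$ and $s_1s_2=\kappa-h^2$.
Applying $(*)$ to \eqref{Pk} and \eqref{Pt}, we find that, as $\lambda\to0$,
\[
k_1\to s_1,\qquad k_2\to\max\{s_2,0\},\qquad
\theta_1\to0,\qquad \theta_2\to\max\{h/\sqrt\kappa-1,0\}.
\]
The eigenvectors are $X_j=(1,k_j,k_jp_j,\kappa p_j)^T$, where
$hp_j=k_j-1-\theta_j$. At $\lambda=0$, we have $p_1>0>p_2$ and $k_1>k_2\ge0$.
The entries of $z^-:=X_2\wedge X_1$ are
\[
\begin{aligned}
z_{12}^-&=k_1-k_2,&\ z_{13}^-&=k_1p_1-k_2p_2,&\ z_{14}^-&=\kappa(p_1-p_2),\\
z_{23}^-&=k_1k_2(p_1-p_2),& z_{24}^-&=\kappa(k_2p_1-k_1p_2),&
z_{34}^-&=-\kappa p_1p_2(k_1-k_2).
\end{aligned}
\]
This proves (a) and the first claim of (b). If $h^2>\kappa$, then
$k_2=\lambda/\theta_2=O(\lambda)$. If $h^2=\kappa$, then $k_2,\theta_2\to0$, and
the linear terms of \eqref{disp} give $k_2/\theta_2\to2\kappa/(1+\kappa)$. Since
$k_2\theta_2=\lambda$ and $\Re k_2>0$, this completes (b).

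The $X_j$ are $\cB$-orthogonal, and
$\cB(X_j,X_j)=k_j(1+p_j^2)+\theta_j(1+\kappa p_j^2)$. Hence $G(X)$ has a
positive limit if $h^2\ne\kappa$, and $G(X)/\sqrt\lambda$ has one if
$h^2=\kappa$. In the first case $\varrho(1,0)\ne0$, and in the second
$\varrho(1,\lambda)=\lambda^{1/4}$. So (c) follows from Lemma \ref{kato}.
\end{proof}

\subsection{Positivity across the profile}

\begin{lemma}\label{pos}
Take $z^-$ as in Lemma \ref{minus}.
\begin{enumerate}
\item[(a)] For $\lambda$ and $v_+\ge0$ small, $z_{23}^\infty=c\,z_{23}^-+O(\lambda)$
uniformly. Here $c>0$ is independent of $\lambda$, and tends to a positive
limit as $v_+\to0$.
\item[(b)] Let $\lambda=0$ and $h>0$. For every $v_+$, the five entries of
$z(x)$ other than $z_{23}$ are positive, and $z_{23}(x)$ is a positive multiple
of $z_{23}^-$. If $v_+=0$, then $z_{24}^\infty,z_{34}^\infty>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
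Let $J(x)=\exp(-\int_0^x\tau(\hat v))$. For $x\le0$, we have
$J=c_-e^{-(1+\kappa)x}(1+O(e^{\beta x}))$, where
$c_-:=\exp\int_{-\infty}^0(\tau(\hat v)-\tau(1))$. By \eqref{comp},
$(Jz_{23})'=\lambda\hat vJ(z_{13}+z_{24})$. For $\lambda\in\HH^*$ we have
$\Re K_->1+\kappa$, so \eqref{zasym} gives
\[
z_{23}(0)=\lambda\int_{-\infty}^0\hat vJ(z_{13}+z_{24})\,dx
=c_-\frac{\lambda(z_{13}^-+z_{24}^-)}{K_--1-\kappa}+O(\lambda)
=c_-z_{23}^-+O(\lambda).
\]
The last step is component $23$ of $\bA_-z^-=K_-z^-$. The result extends to
$\lambda=0$ by continuity. At $\lambda=0$ the equation for $z_{23}$ decouples,
so $(\cT z)_{23}=z_{23}/c_+$ there. As $\cT$ is bounded and analytic in
$\lambda$, (a) holds with $c=c_-/c_+$.

At $\lambda=0$, the same computation gives $z_{23}=c_-z_{23}^-/J\ge0$. The other
entries are positive near $-\infty$, by \eqref{zasym} and Lemma \ref{minus}(a).
Since $\bA\ge0$, all entries are then nondecreasing in $x$. If $v_+=0$, rows
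$24$ and $34$ of $\bA_+$ vanish, so $z_{24}^\infty$ and $z_{34}^\infty$ are the
limits of these positive nondecreasing entries.
\end{proof}

\subsection{Proof of the stability criteria}\label{mainpf}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $E^-=R^-$, so that $\chi_-=1$. On compact subsets of $\HH^*$, Lemma
\ref{plus} gives $\chi_+\to\lambda^{-1/2}$, $\ell_{23}=1$, and
$\ell_{24}\to\sqrt{\lambda/\kappa}$, while the other entries of $\ell$ tend to
$0$. Since $c_+$ and $z^\infty$ converge, \eqref{Dsmall} shows that $D\to D^0$.
In \eqref{renorm}, the two factors multiplying $\hat D$ each tend to
$\lambda^{1/4}$. This gives the other two limits.

\smallskip
(ii) From now on, take $z^-$ as in Lemma \ref{minus}. By \eqref{Dsmall} and
Lemma \ref{pos}(a),
\[
\check D^0=c_+\varrho(1,\lambda)\chi_-
\Big(c\,z_{23}^-+\sqrt{\lambda/\kappa}\,z_{24}^\infty+O(\lambda)\Big).
\]
The prefactor has a finite nonzero limit, by Lemma \ref{minus}(c). The bracket
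tends to $c\,z_{23}^-|_{\lambda=0}$, which is nonzero exactly when
$h^2<\kappa$. If $h^2\ge\kappa$, the bracket divided by $\sqrt\lambda$ has a
finite positive limit, by Lemmas \ref{minus}(b) and \ref{pos}(b).

\smallskip
(iii) By compactness, we may work near one value of $(h,\kappa)$. For fixed
$v_+$, Lemma \ref{kato} bounds $|\chi_\pm|$ from below as $\lambda\to0$. It
therefore suffices to bound $|\ell\cdot z^\infty|/\Omega$ from below for small
$\lambda$ and $v_+$. Suppose instead that $\ell\cdot z^\infty=o(\Omega)$ along a
sequence on which $\lambda,v_+\to0$ and $(h,\kappa)$ converges.

If $h^2<\kappa$ in the limit, then $\ell\cdot z^\infty$ tends to a positive
number, by Lemmas \ref{plus}, \ref{minus}(a), and \ref{pos}(a). This is a
contradiction. Otherwise $h$ stays away from $0$. Using $|\lambda|\le\Omega^2$,
Lemmas \ref{plus}, \ref{minus}(b), and \ref{pos}(a) give
\begin{equation}\label{three}
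\ell\cdot z^\infty=(cm)\,k_2
+\frac{z_{24}^\infty}{\sqrt\kappa}\,\omega
+\frac{hz_{34}^\infty}{\sqrt\kappa}\,\frac{\omega}{k_*}+o(\Omega).
\end{equation}
The coefficients of $k_2$, $\omega$, and $\omega/k_*$ have positive limits, by
Lemmas \ref{minus}(b) and \ref{pos}. Our supposition forces $k_2=O(\Omega)$, so
we may replace the coefficients by their limits at a cost of $o(\Omega)$. But
\[
\Re k_2>0,\qquad \Re(\omega/k_*)\ge0,\qquad
\Re\omega\ge|\omega|/\sqrt2\ge\Omega/C,
\]
because $\omega$ and $k_*$ lie in $|\arg|\le\pi/4$. The real part of
\eqref{three} is thus at least a positive multiple of $\Omega$, again a
contradiction.

\smallskip
(iv) By Lemma \ref{hf} below, the zeros of $D$ in $\HH^*$ lie in a disc
$|\lambda|\le\lambda_*$ independent of $v_+$. By (iii), for small $v_+$ none has
$|\lambda|\le\delta$, and $D$ is bounded away from zero near the origin. If
$D^0\ne0$ on $\HH^*$, then (i) excludes zeros in the compact set
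$\HH\cap\{\delta\le|\lambda|\le\lambda_*\}$ for small $v_+$. The last assertion
is Hurwitz's theorem, since $D^0\not\equiv0$ by (ii).
\end{proof}

\section{Real frequencies at arbitrary amplitude}\label{realpf}

\begin{proof}[Proof of Theorem \ref{real}]
Let $h>0$ and $\lambda>0$. The matrices $\bA_\pm$ are nonnegative and
irreducible. By the Perron--Frobenius theorem, we may take $z^-$ and $\ell$ to
be positive unit vectors. Then $z(x)$ is positive near $-\infty$, and hence for
all $x$. Since $\hat v\ge v_+$, we have $\bA\ge\bA_+$ entrywise, and so
\[
\big(e^{-v_+K_+x}\,\ell\cdot z\big)'=e^{-v_+K_+x}\,\ell(\bA-\bA_+)z\ge0 .
\]
By \eqref{Dform} and Lemma \ref{kato}, $|D|\ge\ell\cdot z(0)/C>0$, with $C$
independent of $\lambda$.

As $\lambda\downarrow0$, $z(0)$ tends to a positive multiple of the vector
described in Lemma \ref{pos}(b). If $h^2<\kappa$, all of its entries are
positive, and we are done. If $h^2\ge\kappa$, only entry $23$ vanishes, so we
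must check that no limit point of $\ell$ is supported on that entry alone. By
\eqref{comp}, such a limit point would force $K_+\to1+\kappa v_+$. But at
$v=v_+$ we have $\det S=\kappa v_+-h^2<0$. By $(*)$, $K_+$ therefore tends to
the positive eigenvalue of $S$, which exceeds
$\operatorname{tr}S=1+\kappa v_+$.

If $h=0$, entries $12$ and $34$ of $z$ and $\ell$ vanish. The same argument
applies to the other four entries, all of which are positive in $z^-$ at
$\lambda=0$.
\end{proof}

\appendix
\section{Profile and high-frequency estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{proflem}]
The right side of \eqref{prof} equals $-(1-\hat v)(\hat v-ag(\hat v))$, where
\[
g(v)=1+\frac{v^{1-\gamma}-1}{1-v}.
\]
Since $v^{1-\gamma}$ is convex and nonincreasing, $g$ is positive and
nonincreasing on $(0,1)$. Also $ag(v_+)=v_+$. Hence
\[
(1-\hat v)(\hat v-v_+)\le-(2+\eta)\hat v'\le(1-\hat v)\hat v .
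\]
The first inequality gives exponential decay at both ends. For
$v_+\le\frac1{12}$ the decay is uniform, because $1-\hat v\ge\frac56$ on $x\ge0$
and $\hat v-v_+\ge\frac1{12}$ on $x\le0$. The two bounds differ by at most
$v_+$, so $\hat v\to\hat v_0$ on bounded intervals. The uniform decay then gives
uniform convergence on $\mathbb R$.
\end{proof}

\begin{lemma}\label{hf}
For $0<v_+<1$, every zero of $D$ in $\HH^*$ satisfies
\[
|\lambda|\le\lambda_*:=\frac{(1+\kappa+h)^2}{2\min\{1,\kappa\}}.
\]
\end{lemma}

\begin{proof}
Let $Y\not\equiv0$ solve \eqref{sys} and decay exponentially at both ends. With
$W=(Y_1,Y_4)$ and $q=(Y_2,Y_3)$, the system reads
\[
W'=\diag(1,\kappa\hat v)\,q,\qquad q'=\hat v(\lambda W+Sq).
\]
Put $I=\int\hat v|W|^2$ and $F=\int(|Y_2|^2+\kappa\hat v|Y_3|^2)$, both of which
are positive. Testing the second equation against $W$ gives
$\lambda I+F=-\int\hat v\,Sq\cdot\overline W$. Now $\Re\lambda\ge0$,
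$\|S\|\le1+\kappa+h$, and $\int\hat v|q|^2\le F/\min\{1,\kappa\}$. Therefore
\[
2|\lambda|IF\le|\lambda|^2I^2+F^2\le|\lambda I+F|^2\le2\lambda_*IF.\qedhere
\]
\end{proof}

\end{document}
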